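\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{assumptions}[thm]{Assumptions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Law}{\operatorname{Law}}

\title[Integrate-and-fire networks with inhomogeneous dendrites]{The mean-field limit of integrate-and-fire networks with inhomogeneous noisy dendrites: optimal rate and exact condition on the weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
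We study the network of noisy integrate-and-fire neurons with dendritic transmission introduced by Inglis and Talay. We find the necessary and sufficient condition on the synaptic weights for the weighted empirical measures to converge, for all choices of coefficients, to the McKean--Vlasov law. The condition originally proposed turns out not to be sufficient. We also prove a non-asymptotic Gaussian error bound of optimal order for transmission kernels in $L^p$, $p>1$, and the same bound up to the square root of a logarithm for $p=1$. The kernel may depend on the pair of neurons, and the dendrites may carry space-time white noise. This covers the two extensions left open by Inglis and Talay.

\smallskip
\noindent{\sc Keywords:} McKean--Vlasov equation; hitting times; non-exchangeable particle system; stochastic cable equation; concentration.
\end{abstract}
\maketitle

\section{Introduction}

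In a noisy integrate-and-fire network, the potential of each neuron diffuses until it reaches a threshold. The neuron then spikes, its potential is reset, and a signal is sent to the others. If the signal arrives instantaneously, the mean-field equation can blow up \cite{CCP,DIRT,DIRT2}. Inglis and Talay \cite{IT} let it travel along a dendritic cable instead, so that spikes act through a memory kernel $G$, and they allowed unequal synaptic weights $J_{ij}$. For $G$ twice differentiable with $G(0)=G'(0)=0$, they proved that the limit equation is well posed. Their main convergence theorem \cite[Theorem 2.4]{IT} states that the empirical measure seen by neuron $i$ converges to the law of its solution whenever
\begin{equation}\label{ITcond}
\sum_{j\le N}J_{ij}^2\Big/\Big(\sum_{j\le N}J_{ij}\Big)^2\longrightarrow0\quad\text{as }N\to\infty,\text{ for each fixed }i.
\end{equation}
No rate is given. They ask whether one can treat synapse distributions that depend on the pair of neurons, and a noisy cable.

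The closest later work we know is that of Hambly, Petronilia, Reisinger and S\o jmark \cite{HPRS}, which builds on \cite{HS}. It includes common noise and refractory periods, which we do not consider. It treats equal weights and a kernel in $W^{1,1}$ vanishing at $0$, and gives convergence without a rate. For diffusions interacting through their drifts, rates follow from Girsanov's theorem \cite{La}, and Lacker, Yeung and Zhou \cite{LYZ} have obtained sharp entropy bounds for unequal weights. These methods need a square integrable drift. In the present model a single spike produces the drift $G$, which need not be square integrable when synapses lie close to the soma.

We prove well-posedness and a quantitative mean-field approximation for pair-dependent integrable kernels and random dendritic input (Theorems \ref{wp} and \ref{rate}). We then characterize the weights for which the conclusion of \cite[Theorem 2.4]{IT} holds (Theorem \ref{iff}). Condition \eqref{ITcond} does not suffice: averaging is also needed at the neurons that lie any given number of synapses upstream of $i$. The main tool is a Lipschitz estimate for the spike train under adapted perturbations of the input that need not belong to the Cameron--Martin space.

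Section \ref{s:main} states the results, and Section \ref{s:cable} derives the model from the cable equation. Sections \ref{s:wp}, \ref{s:rate} and \ref{s:iff} prove the three theorems. Section \ref{s:concl} concludes, and the Appendix contains two facts on hitting times.

\medskip
\noindent\textit{General notation:} The horizon $T$ is fixed. We write $\|f\|_t=\sup_{s\le t}|f_s|$, and $[f]_\alpha$ for the $\alpha$-H\"older seminorm on $[0,T]$. Kernels vanish at negative times, and $G*h(t)=\int_0^tG(t-s)h(s)\,ds$. A hitting time that does not occur by time $T$ is infinite. The Skorohod space $\mathcal D([0,T])$ carries the metric $d(x,y)=\inf_\phi(\|\phi-\mathrm{id}\|_T\vee\|x\circ\phi-y\|_T)$, the infimum being over increasing homeomorphisms of $[0,T]$. Relative entropy is denoted by $\Ent$. Finally, $\|X\|_{\psi_2}=\sup_{\lambda\ge1}\lambda^{-1/2}\|X\|_{L^\lambda}$, so that $\PP(|X|>Cx\|X\|_{\psi_2})\le2e^{-x^2}$.

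\section{Main results}\label{s:main}

Let $P$ be an $N\times N$ stochastic matrix; in \cite{IT}, $P_{ij}=J_{ij}/\sum_{k\le N}J_{ik}$. Let $W^1,\dots,W^N$ be independent Brownian motions. The particle system is
\begin{equation}\label{ps}
\begin{cases}
U^i_t=U^i_0+H^i_t+I^i_t+\int_0^tb(U^i_s)\,ds+\int_0^t\sigma(U^i_s)\,dW^i_s-M^i_t,\\
I^i=\sum_jG_{ij}*M^j,\qquad M^i_t=\sum_{k\ge1}\Ind_{\{\tau^i_k\le t\}},\\
\tau^i_k=\inf\{t>\tau^i_{k-1}:U^i_{t-}\ge1\},\qquad\tau^i_0=0.
\end{cases}
\end{equation}
The \emph{mean-field system} $(\bar U^i,\bar M^i)_{i\le N}$ solves the same equations, with the same $U_0^i,H^i,W^i$, but with $I^i$ replaced by
\begin{equation}\label{mf}
\bar I^i=\sum_jG_{ij}*h_j,\qquad h_j(t)=\E\bar M^j_t<\infty .
\end{equation}
Its components are independent. Reference systems of this kind are used in \cite{JPS,LYZ}.

\begin{assumptions}\label{ass}
There are $\Lambda\ge1$, $\alpha\in(0,1]$, $p\in[1,2]$ and $g\in L^p(0,T)$ such that:
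\begin{itemize}
\item $b$ and $\sigma$ are $\Lambda$-Lipschitz, $|b(0)|\le\Lambda$ and $\Lambda^{-1}\le\sigma\le\Lambda$;
\item $|G_{ij}|\le P_{ij}\,g$ for all $i,j$;
\item the pairs $\xi^i=(U_0^i,H^i)$ are independent of each other and of the Brownian motions, $U_0^i<1$, and $H^i$ is continuous with $H^i_0=0$ and $\E\exp(\|H^i\|_T^2/\Lambda)\le\Lambda$;
\item if $p<2$, then $U_0^i$ is independent of $H^i$, its law restricted to $(1-\Lambda^{-1},1)$ has a density bounded by $\Lambda$, and $\E\exp((|U_0^i|+[H^i]_\alpha)/\Lambda)\le\Lambda$.
\end{itemize}
\end{assumptions}

Constants $C$ depend only on $(T,\Lambda,\alpha,p,g)$, and never on $N$ or $P$. The setting of \cite{IT}, with $H(0)$ absorbed into $U_0$, falls under the case $p=2$. In that case the initial laws are arbitrary.

\begin{thm}\label{wp}
Under Assumptions \ref{ass}, the particle system and the mean-field system have pathwise unique strong solutions on $[0,T]$.
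\end{thm}

The error is governed by the vectors $\delta,a\in\R^N$ given by
\[
\delta_i=\Big(\sum_jP_{ij}^2\Big)^{1/2},\qquad a=\sum_{n\ge0}2^{-n}P^n\delta .
\]
They satisfy $\delta_i\le a_i\le2\max_j\delta_j\le2$ and $Pa\le2a$.

\begin{thm}\label{rate}
Under Assumptions \ref{ass}, the following hold for every $i$.
\begin{itemize}
\item[(i)] The inputs and the spike counts satisfy
\[
\big\|\,\|I^i-\bar I^i\|_T\big\|_{\psi_2}+\sup_{t\le T}\Big\|\sum_jP_{ij}(M^j_t-h_j(t))\Big\|_{\psi_2}\le
\begin{cases}Ca_i,&p>1,\\ Ca_i\sqrt{\log(6/a_i)},&p=1.\end{cases}
\]
\item[(ii)] If $p=2$, then for every Borel $F:\mathcal D([0,T])\to[-1,1]$,
\[
\Big\|\sum_jP_{ij}\big(F(U^j)-\E F(\bar U^j)\big)\Big\|_{\psi_2}\le Ca_i .
\]
\item[(iii)] If $p<2$, then $\E[d(U^i,\bar U^i)\wedge1]\le\omega(a_i)$, where $\omega(0+)=0$ and $\omega$ depends only on $(T,\Lambda,\alpha,p,g)$.
\end{itemize}
\end{thm}

Call the model \emph{homogeneous} if $G_{ij}=P_{ij}G$ and the $\xi^i$ have a common law, with this law and $b,\sigma,G$ independent of $N$. By uniqueness, all the $\bar U^i$ then have the law of the solution $\bar U$ of the mean-field system with $N=1$. This is the McKean--Vlasov equation of \cite{IT}. Put $\mu_i^N=\sum_jP_{ij}\delta_{U^j}$, where $\delta_{U^j}$ is the Dirac mass at the path $U^j$.

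\begin{thm}\label{iff}
For each $N$ let a stochastic matrix $P$ and an index $i\le N$ be given. The following are equivalent as $N\to\infty$.
\begin{itemize}
\item[(a)] For every $n\ge0$, $\ \sum_{j,k}(P^n)_{ij}P_{jk}^2\to0$.
\item[(b)] $a_i\to0$.
\item[(c)] In every homogeneous model satisfying Assumptions \ref{ass}, $\mu_i^N\to\Law(\bar U)$ in probability, for the weak topology of measures on $\mathcal D([0,T])$.
\item[(d)] This convergence holds in every homogeneous model with $b=0$, $\sigma=1$, $U_0=0$, and with $H,G$ deterministic, smooth and vanishing near $0$.
\end{itemize}
\end{thm}

\begin{rem}[Comparison with \cite{IT}]
Condition \eqref{ITcond} is the case $n=0$ of (a). The weights $J_{ij}=1+i^2\Ind_{\{j=1\}}$ satisfy it for every fixed $i$. However, $P_{j1}\ge1/2$ for all $j\ge\sqrt N$, so (a) fails for $n=1$ and every fixed $i$. The models in (d), cut off smoothly after $T$, satisfy the hypotheses of \cite{IT}. Hence \cite[Theorem 2.4]{IT} is not correct as stated, and (a) is the weakest hypothesis that repairs it. The difficulty in the proof is that It\^o's formula for particle $j$ involves $\mu^N_j$, whereas the martingale problem is written with $\mu_i^N$. It does not arise when all rows of $P$ are equal.
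\end{rem}

\begin{prop}[Sharpness]\label{sharp}
\leavevmode
\begin{itemize}
\item[(i)] There are a model as in Theorem \ref{iff}(d), a function $F$ and $c>0$ such that, for all $N$, $P$ and $i$, each of the three error terms in Theorem \ref{rate}(i) and (ii) is at least $c\delta_i$.
\item[(ii)] For every $p<2$, uniqueness for the mean-field system can fail if the density bound is removed from Assumptions \ref{ass}.
\end{itemize}
\end{prop}

Thus for $p>1$ the bound $C\max_j\delta_j$ on the largest error in the network has the optimal order for every matrix $P$.

\begin{example}
For $p>1$, the two examples of \cite{IT} have the following rates. If $J_{ij}=1$, the rate is $N^{-1/2}$. If $J_{ij}=|i-j|^{-1}\Ind_{\{i\ne j\}}$, it is $1/\log N$.
\end{example}

To prove Theorem \ref{rate} we bound expectations under all probability measures with bounded density, in terms of their entropy. This is the transportation approach to concentration \cite{BG}, combined with F\"ollmer's expression of entropy as the energy of a drift (see \cite{Le}). The entropy is shared among the neurons, so it is enough to study one neuron at a time. That neuron is trapped between two controlled diffusions, by a variant of coupling by change of measure \cite{Wa}.

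\section{Derivation of the particle system \eqref{ps}}\label{s:cable}

We follow the modelling in \cite[Section 3]{IT}, keeping a general synapse distribution and adding noise. The dendrite of neuron $i$ is the real line, with the soma at $0$. Its potential starts from zero and solves
\[
\partial_tV^i=\tfrac12\partial_x^2V^i-\gamma V^i+\sum_j\rho_{ij}(dx)\,\dot M^j_t+\dot{\mathcal W}^i .
\]
The $\mathcal W^i$ are space-time white noises, independent of each other and of all other data. The signed measure $\rho_{ij}$ describes the synapses made by neuron $j$ on this dendrite. The soma receives the input $V^i_t(0)$. With $\mathcal G(t,x)=(2\pi t)^{-1/2}e^{-\gamma t-x^2/2t}$, this input is
\[
V^i_t(0)=H^i_t+\sum_j\int_0^tK_{ij}(t-s)\,dM^j_s,\qquad K_{ij}(t)=\int\mathcal G(t,x)\rho_{ij}(dx),
\]
where $H^i_t=\int_0^t\int\mathcal G(t-s,x)\mathcal W^i(ds,dx)$. The Gaussian process $H^i$ satisfies $\E|H^i_t-H^i_s|^2\le C|t-s|^{1/2}$. By the theorems of Kolmogorov and Fernique, it meets Assumptions \ref{ass} for any $\alpha<1/4$.

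Suppose that, for some $\beta>0$,
\[
|\rho_{ij}|([-x,x])\le CP_{ij}\,x^{1+\beta},\qquad x>0.
\]
Since $\mathcal G+t|\partial_t\mathcal G|\le Ct^{-1/2}e^{-x^2/4t}$ for $t\le T$, we have $K_{ij}(0+)=0$, and $G_{ij}=K_{ij}'$ satisfies $|G_{ij}(t)|\le CP_{ij}t^{\beta/2-1}$. Integration by parts gives \eqref{ps}. We may take $p=2$ if $\beta>1$, and any $p\in(1,2/(2-\beta))$ otherwise. The optimal rate therefore holds for every $\beta>0$. The value $\beta=0$ would allow $K_{ij}(0+)\ne0$, which is instantaneous transmission.

\section{Proof of Theorem \ref{wp}: Well-posedness}\label{s:wp}

\subsection{A priori bounds}\label{ss:apriori}
Let $f$ be continuous and adapted, with $f_0=0$. The \emph{neuron with input $f$} is the solution of
\[
U_t=U_0+f_t+\int_0^tb(U_s)\,ds+\int_0^t\sigma(U_s)\,dW_s-M_t,
\]
with $M$ and $\tau_k$ as in \eqref{ps}. It is constructed from one spike to the next. As in \cite{IT}, the process $Z=U+M$ is continuous and $M_t=\lfloor\max_{s\le t}Z_s^+\rfloor$. We have $Z_{\tau_1}=1$ and $|U_t|\le2\max_{[\tau_1,t]}|Z|$ for $t\ge\tau_1$. Gronwall's lemma started at $\tau_1$ gives, whatever $U_0$ is,
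\begin{equation}\label{apriori}
M_t\le C\Big(1+\|f\|_t+\Big\|\int_0^\cdot\sigma(U_s)\,dW_s\Big\|_t\Big).
\end{equation}

Let $h=(h_j)$ be a vector of non-decreasing right-continuous functions with $h_j(0)=0$. Let $\Phi(h)_i$ be the mean spike count of neuron $i$ with input $H^i+\sum_jG_{ij}*h_j$. Put $|h|_c=\max_j\sup_te^{-ct}h_j(t)$. Since $\int_0^Tg(s)e^{-cs}ds\to0$ as $c\to\infty$, \eqref{apriori} allows us to fix $c$ so that
\begin{equation}\label{inv}
|\Phi(h)|_c\le C_1+\tfrac12|h|_c .
\end{equation}
Hence $\mathcal K=\{h:|h|_c\le2C_1\}$ is invariant under $\Phi$ and contains all its fixed points. These correspond to the solutions of the mean-field system. For $h\in\mathcal K$, the inputs $\sum_jG_{ij}*h_j$ are bounded by $C$. They have the common modulus of continuity $\ell\mapsto C\sup_J\int_Jg$, the supremum being over intervals of length $\ell$.

The particle system is also uniquely constructed spike by spike. Up to the $n$th spike of the network, the argument for \eqref{inv} applies pathwise. It bounds $\max_iM^i$ by a multiple of
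\[
1+\max_i\|H^i\|_T+\max_i\Big\|\int_0^\cdot\sigma(U^i_s)\,dW^i_s\Big\|_T,
\]
where the integrals are stopped at that spike. For fixed $N$ this variable is sub-Gaussian, uniformly in $n$. So spikes do not accumulate, \eqref{ps} is well posed, and $\|\max_iM^i_T\|_{\psi_2}<\infty$.

\subsection{The key lemma}
Consider a filtered space with a probability $Q$ and a Brownian motion $B$. Let $\xi=(U_0,H)$ be $\mathcal F_0$-measurable, and let $W=B+\int_0^\cdot v_s\,ds$ with $v$ progressive. Let $\nu$ be a law for $\xi$ satisfying Assumptions \ref{ass}, and suppose that
\[
\cE=\Ent(\Law_Q(\xi)\,|\,\nu)+\frac12\E_Q\int_0^Tv_s^2\,ds<\infty .
\]
Fix an input $\bar I$ generated by an element of $\mathcal K$, and put $f=H+\bar I$. The \emph{reference neuron} $\bar U$ is the neuron with input $f$ when $\xi$ has law $\nu$ and $v=0$. Let $\bar h$ be its mean spike count. We compare it with the neuron $U$ driven by $W$ with input $f+R$, where $R$ is continuous and adapted and $R_0=0$.

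Suppose first that $p<2$. On $\{\tau_k\le T\}$, let $X^k$ solve the equation without reset
\begin{equation}\label{free}
dX=b(X)\,ds+\sigma(X)\,dW+df
\end{equation}
on $[\tau_k,T]$, starting from $U_{\tau_k}$. Let $\tilde\tau_{k+1}$ be its hitting time of $1$, with $\tilde\tau_{k+1}=\infty$ if $\tau_k=\infty$. Define
\[
\tilde M_t=\sum_{k\ge1}\Ind_{\{\tilde\tau_k\le t\}},\qquad D_t=\sum_{k\ge0}d_k(t),\qquad d_k(t)=\big|\Ind_{\{\tau_{k+1}\le t\}}-\Ind_{\{\tilde\tau_{k+1}\le t\}}\big| .
\]
Then $|M-\tilde M|\le D$, and both $\tilde M$ and $D$ are at most $M+1$.

An \emph{envelope} is an adapted, non-decreasing, absolutely continuous process $\eps$ whose initial value $\eps_0>0$ is deterministic. Its cost is $|\eps|_t=\eps_0+(\int_0^t\dot\eps_s^2\,ds)^{1/2}$, so that $\eps_t\le C|\eps|_t$. We measure the perturbation by
\[
[R]_{Q,t}=\big\|\,\|R\|_t\big\|_{L^2(Q)}+\inf_\eps\Big\{\big\|\,|\eps|_t\big\|_{L^4(Q)}+Q\big(|R_s|>\eps_s\text{ for some }s\le t\big)^{1/2}\Big\}.
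\]
Only the envelope needs a square integrable derivative.

If $p=2$, we take $R$ absolutely continuous and simply set
\[
\tilde M=M,\qquad D=0,\qquad[R]_{Q,t}=\Big(\E_Q\int_0^t\dot R_s^2\,ds\Big)^{1/2}.
\]
In both cases $[R]_{Q,t}$ is non-decreasing in $t$.

\begin{lem}[Key lemma]\label{key}
For every $t\le T$ and every Borel function $\psi$ with $|\psi|\le1$,
\[
\E_QD_t+\Big|\E_Q\int_{[0,t]}\psi\,d(\tilde M-\bar h)\Big|\le C\big(\sqrt\cE+[R]_{Q,t}\big).
\]
If $p=2$, then also $|\E_QF(U)-\E F(\bar U)|\le C(\sqrt\cE+[R]_{Q,T})$ for every Borel $F$ with $|F|\le1$.
\end{lem}

The proof is given in Section \ref{ss:key}. We first use the lemma to solve the mean-field system.

\subsection{Existence and uniqueness}
For $h,h'\in\mathcal K$, let $\varrho_t(h,h')$ be the maximum over $j$ of the norm of $h_j-h_j'$ on $[0,t]$. We use the uniform norm if $p<2$ and the total variation norm if $p=2$, and put $\varrho_t=0$ for $t<0$.

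Apply Lemma \ref{key} with $\cE=0$ and $R=\sum_jG_{ij}*(h'_j-h_j)$. If $p<2$, constant envelopes give $[R]_{\PP,t}\le2\|R\|_t$. If $p=2$, Minkowski's inequality gives
\[
[R]_{\PP,t}\le\sum_jP_{ij}\int_{[0,t]}\|g\|_{L^2(0,t-s)}\,|d(h'_j-h_j)|(s).
\]
Splitting the integrals at time $t-\ell$, we obtain in both cases
\[
\varrho_t(\Phi(h),\Phi(h'))\le C\varrho_{t-\ell}(h,h')+C\|g\|_{L^p(0,\ell)}\,\varrho_t(h,h').
\]
Choose $\ell$ small and then $c'$ large. Then $\Phi$ is a contraction of $\mathcal K$ for the complete metric $\sup_te^{-c't}\varrho_t$. This proves Theorem \ref{wp}.\qed

\subsection{Proof of Lemma \ref{key}}\label{ss:key}
We use two standard facts.
\begin{itemize}
\item[(E1)] The law of $B+\int\phi\,ds$, with $\phi$ progressive, has entropy at most $\frac12\E_Q\int\phi^2ds$ relative to Wiener measure \cite{Le}. The bound passes to the solution of a strongly well-posed equation driven by this process. It also holds conditionally on the past of a stopping time.
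\item[(E2)] If $\|X\|_{\psi_2}\le K$ under a probability $\pi$, then for every probability $\pi'$,
\[
|\pi'(X)-\pi(X)|\le CK\sqrt{\Ent(\pi'|\pi)},\qquad\pi'(X^2)\le CK^2(1+\Ent(\pi'|\pi)).
\]
This follows from the variational formula for entropy \cite{BG}.
\end{itemize}

If $p=2$, then on $[0,t]$ the process $U$ is the neuron with input $f$ driven by $W+\int\dot R/\sigma(U)\,ds$. By (E1), its law has entropy at most $C(\cE+[R]_{Q,t}^2)$ relative to that of $\bar U$. The spike count of $\bar U$ is sub-Gaussian by \eqref{apriori}, so (E2) gives both claims.

Now let $p<2$. Fix an envelope $\eps$. Let $\Delta$ be the quantity $\sqrt\cE+[R]_{Q,t}$ with the infimum replaced by the value at $\eps$. We prove the bound $C\Delta$.

\medskip\noindent\textit{Step 1: Localization.}
By \eqref{apriori} and (E2) applied to $\|H\|_T$, we have $\|M_t\|_{L^2(Q)}\le C(1+\Delta)$. We may thus assume $\Delta<1$. Let
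\[
\zeta=t\wedge\inf\Big\{s:|R_s|>\eps_s\ \text{ or }\ \eps_s\ge1\ \text{ or }\ \int_0^sv_r^2\,dr\ge1\Big\}.
\]
Then $Q(\zeta<t)\le C\Delta^2$. Stop $R$ and $\eps$ at $\zeta$, set $v=0$ afterwards, and solve the equations again with the same $B$. On $\{\zeta=t\}$ the processes $D$ and $\tilde M$ are unchanged up to time $t$. Both versions are bounded in $L^2(Q)$, so by the Cauchy--Schwarz inequality the expectations in the lemma change by at most $C\Delta$. From now on,
\[
|R|\le\eps\le1,\qquad\int_0^Tv_s^2\,ds\le1 .
\]

Let $\Omega_0\in\mathcal F_0$ be the event that the density $d\Law_Q(\xi)/d\nu$, evaluated at $\xi$, is at most $2$. Since $x\le C(x\log x-x+1)$ for $x\ge2$, we have $Q(\Omega_0^c)\le C\cE$. Restricting the expectations to $\Omega_0$ therefore also costs at most $C\Delta$.

We write $\Gamma$ for any random variable of the form $C(1+|U_0|+[H]_\alpha)^C$. On $\Omega_0$, each moment of $\Gamma$ is bounded by a constant. By \eqref{apriori}, so is each moment of $M_t$. Put $\E_k=\E_Q[\,\cdot\,|\mathcal F_{\tau_k}]$ and
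\[
\Delta_k=\Big(\E_k\int_0^tv_s^2\,ds\Big)^{1/2}+\big(\E_k|\eps|_t^4\big)^{1/4}.
\]
Then
\begin{equation}\label{sum}
\sum_{k\ge0}\E_Q\big[\Ind_{\Omega_0\cap\{\tau_k\le t\}}\Gamma\Delta_k\big]\le\sum_{k\ge0}\big\|\Ind_{\Omega_0\cap\{M_t\ge k\}}\Gamma\big\|_{L^2(Q)}\|\Delta_k\|_{L^2(Q)}\le C\Delta .
\end{equation}

\medskip\noindent\textit{Step 2: Two barriers.}
Fix $k$ and work on $\{\tau_k\le t\}$. Put $x=U_{\tau_k}$ and $\theta=\tau_{k+1}\wedge t$. On $[\tau_k,\theta]$ we understand $U$ as a continuous process, using its left limit at $\tau_{k+1}$. On this interval define
\[
Y^\pm=U-R\pm\eps(1+z^\pm),
\]
where $z^\pm_{\tau_k}=1$ and
\[
dz^\pm=\pm\frac{\sigma(Y^\pm)-\sigma(U)}{\eps}\,dB+\Big(\frac1{(z^\pm)^2}+\Lambda(2+z^\pm)(1+|v|)\Big)ds .
\]
The coefficients are locally Lipschitz in $z^\pm\in(0,\infty)$. Since $|Y^\pm-U|\le\eps(2+z^\pm)$, the diffusion coefficient is bounded in absolute value by $\Lambda(2+z^\pm)$.

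For $m\ge3$, It\^o's formula shows that the drift of $V=(z^\pm)^m+(z^\pm)^{-m}$ is at most $C_m(1+|v|)V$. Indeed, near $0$ the term $-mz^{-m-3}$ dominates the second order term, which is $O(z^{-m-2})$. Hence $V\exp(-C_m\int(1+|v|)\,ds)$ is a positive local supermartingale. As $\int|v|\,ds\le\sqrt T$, the conditional probability that $V$ reaches a level $y$ is at most $C'_m/y$. So $z^\pm$ stays in $(0,\infty)$. Since $m$ is arbitrary, each $\E_k$-moment of
\[
z^*=\max_\pm\sup_{[\tau_k,\theta]}(z^\pm+1/z^\pm)
\]
is bounded by a constant.

The product rule gives
\[
dY^\pm=b(Y^\pm)\,ds+\sigma(Y^\pm)\,dW+df\pm\phi^\pm ds,
\]
where
\begin{align*}
\phi^\pm={}&\dot\eps(1+z^\pm)+\eps(z^\pm)^{-2}+\Lambda\eps(2+z^\pm)(1+|v|)\\
&\pm\big(b(U)-b(Y^\pm)+(\sigma(U)-\sigma(Y^\pm))v\big).
\end{align*}
The third term dominates the second line. Therefore $\phi^\pm\ge0$ and $\int_{\tau_k}^\theta(\phi^\pm)^2ds\le C|\eps|_t^2(z^*)^4$. Continue $Y^\pm$ on $[\theta,t]$ with $\phi^\pm=0$.

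By construction, $Y^-\le U\le Y^+$ on $[\tau_k,\theta]$, and $|Y^\pm_{\tau_k}-x|\le3\eps_{\tau_k}$. The comparison theorem for Lipschitz equations gives $Y^-\le X^k\le Y^+$ on $[\tau_k,t]$. In particular,
\begin{equation}\label{close}
\E_k\sup_{[\tau_k,\theta]}|U-X^k|\le C\Delta_k .
\end{equation}

\medskip\noindent\textit{Step 3: The bound on $D$.}
For given $f$, let $\pi_r(s,x)$ be the probability that the solution of \eqref{free}, driven by a Brownian motion and started at $(s,x)$, enters $[1,\infty)$ by time $r$. It is non-decreasing in $x$.

Let $r\le t$. If $d_k(r)=1$, then $Y^+$ has entered $[1,\infty)$ by time $r$ and $Y^-$ has not. The processes $Y^\pm$ solve \eqref{free} driven by $B+\int(v\pm\phi^\pm/\sigma(Y^\pm))\,ds$. So (E1) and Pinsker's inequality give
\begin{equation}\label{dk}
\E_kd_k(r)\le\pi_r(\tau_k,x+3\eps_{\tau_k})-\pi_r(\tau_k,x-3\eps_{\tau_k})+C\Delta_k .
\end{equation}

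Suppose that $x\le1-\Lambda^{-1}$, as is always the case for $k\ge1$. Then the difference in \eqref{dk} is at most $\Gamma\eps_{\tau_k}\le\Gamma\Delta_k$. This follows from Lemma \ref{interior} if $3\eps_{\tau_k}<1/(2\Lambda)$, and is trivial otherwise.

The remaining case is $k=0$ and $U_0>1-\Lambda^{-1}$. Monotonicity gives
\[
\int_\R\big(\pi_r(0,x+3\eps_0)-\pi_r(0,x-3\eps_0)\big)dx\le6\eps_0 .
\]
On $\Omega_0$ the law of $\xi$ is dominated by $2\nu$. Under $\nu$, the variable $U_0$ is independent of $H$ and has a bounded density in this range. So the difference in \eqref{dk}, even multiplied by $\Gamma$, contributes at most $C\eps_0$ in expectation. With \eqref{sum}, we conclude that for every weight of the form $\Gamma$,
\begin{equation}\label{Dbound}
\E_Q[\Ind_{\Omega_0}\Gamma D_r]\le C\Delta,\qquad r\le t .
\end{equation}

\medskip\noindent\textit{Step 4: The bound on $\tilde M$.}
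For given $f$, let $u(s,x)$ be the expected sum of $\psi$ over the spike times in $(s,t]$ of the reference neuron started at $(s,x)$, $x<1$. Then $u=0$ for $s\ge t$, and $|u|\le C(1+\|H\|_T)$. By the strong Markov property, $u(s,x)$ is the expected value, at the first spike time, of
\[
\varphi(r)=(\psi(r)+u(r,0))\Ind_{\{r\le t\}} .
\]
Telescoping gives
\begin{equation}\label{tele}
\begin{split}
\int_{[0,t]}\psi\,d\tilde M-u(0,U_0)=\sum_{k\ge0}\Ind_{\{\tau_k\le t\}}\Big(&\big[\varphi(\tilde\tau_{k+1})-u(\tau_k,U_{\tau_k})\big]\\
&+\big[u(\tau_{k+1}\wedge t,0)-u(\tilde\tau_{k+1}\wedge t,0)\big]\Big).
\end{split}
\end{equation}
By (E1) and Pinsker's inequality, the $\E_k$-expectation of the first bracket is at most $\Gamma\Delta_k$ in absolute value.

The function $u(\cdot,0)$ in the second bracket can be as rough as $H$, so we express it through a regular function of time and $X^k-f$. Let $\chi$ be smooth, equal to $1$ on $[-\frac18,\frac18]$ and to $0$ outside $[-\frac14,\frac14]$. Let $\hat f$ be a piecewise linear interpolation of $f$ with $|f-\hat f|\le\frac18$ and $|\hat f'|\le\Gamma$. Put
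\[
w(s,y)=u(s,y-1+f_s)\,\chi(y-1+\hat f_s).
\]
Then $w(s,1-f_s)=u(s,0)$ and $w(t,\cdot)=0$. Moreover, $w$ vanishes unless $|y+f_s-1|\le\frac38$. By Lemma \ref{interior}, $|\partial_sw|+|\partial_yw|+|\partial_y^2w|\le\Gamma$.

Write $w_s=w(s,X^k_s-f_s)$ and $\tilde\theta=\tilde\tau_{k+1}\wedge t$. We have
\[
u(\tilde\theta,0)=w_{\tilde\theta},\qquad|u(\theta,0)-w_\theta|\le\Gamma\sup_{[\tau_k,\theta]}|U-X^k| .
\]
The process $X^k-f$ is an It\^o process, and $b(X^k)$ is bounded on the support of $w$. It\^o's formula, applied to mollifications of $w$, yields
\[
|\E_k(w_\theta-w_{\tilde\theta})|\le\Gamma\,\E_k\Big(|\theta-\tilde\theta|+\int_0^t|v_s|\,ds\Big)\le\Gamma\int_0^t\E_kd_k(r)\,dr+\Gamma\Delta_k .
\]
By \eqref{sum}, \eqref{close} and \eqref{Dbound}, the expectation of \eqref{tele} on $\Omega_0$ is at most $C\Delta$ in absolute value.

Finally, $u(0,U_0)$ is a function of $\xi$ which under $\nu$ is sub-Gaussian with mean $\int_{[0,t]}\psi\,d\bar h$. By (E2), its $Q$-expectation differs from this mean by at most $C\sqrt\cE$, and the contribution of $\Omega_0^c$ to it is at most $C\sqrt\cE$.\qed

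\section{Proof of Theorem \ref{rate}: The rate of convergence}\label{s:rate}

\subsection{Notation}
We use the augmented filtration generated by the $W^j$, with all the $\xi^j$ known at time $0$. Let $\mathcal Q_\lambda$ be the set of probabilities on $\mathcal F_T$ whose density with respect to $\PP$ is at most $e^\lambda$ and is bounded away from $0$. Fix $L\ge1$, with $L=1$ if $p>1$. Constants do not depend on $L$. Put
\[
\|X\|_{(L)}=\sup_{\lambda\ge L}\lambda^{-1/2}\|X\|_{L^\lambda(\PP)},\qquad\text{so that}\quad\|X\|_{\psi_2}\le\sqrt L\,\|X\|_{(L)} .
\]
For $\lambda\ge L$, $Q\in\mathcal Q_\lambda$ and $m\ge1$,
\begin{equation}\label{toQ}
\|X\|_{L^m(Q)}\le\|X\|_{L^{m\lambda}(Q)}\le e\sqrt{m\lambda}\,\|X\|_{(L)} .
\end{equation}
Conversely, for integrable $X$,
\begin{equation}\label{fromQ}
\|X\|_{(L)}\le C\sup_{\lambda\ge L}\sup_{Q\in\mathcal Q_\lambda}\lambda^{-1/2}|\E_QX| .
\end{equation}
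To see this, call the supremum $K$. If the event $\{\pm X>K\sqrt\lambda\}$ had probability at least $e^{-\lambda}$, conditioning on it and mixing in a small multiple of $\PP$ would contradict the definition of $K$. Hence $\PP(|X|>K\sqrt\lambda)\le2e^{-\lambda}$ for all $\lambda\ge L$, which gives \eqref{fromQ}.

Neuron $j$ has input $H^j+\bar I^j+R^j$, where $R^j=I^j-\bar I^j$. Let $\tilde M^j$ and $D^j$ be the associated processes of Lemma \ref{key}. They are built from $W^j$, so they are the same under all $Q\in\mathcal Q_\lambda$. Define the non-decreasing functions
\[
x_j(t)=\sup_{\lambda\ge L}\sup_{Q\in\mathcal Q_\lambda}\lambda^{-1/2}[R^j]_{Q,t},\qquad y_i(t)=\delta_i+\sum_jP_{ij}x_j(t),
\]
and set them equal to $0$ for $t<0$. They are finite by Section \ref{ss:apriori} and \eqref{toQ}; if $p<2$, use the envelope $\eps\equiv1$.

\subsection{Sharing the entropy among the neurons}

\begin{lem}\label{share}
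If the $\psi_j$ are Borel functions with $|\psi_j|\le P_{ij}$, then
\[
\Big\|\sum_jP_{ij}D^j_t\Big\|_{(L)}+\Big\|\sum_j\int_{[0,t]}\psi_j\,d(\tilde M^j-h_j)\Big\|_{(L)}\le Cy_i(t).
\]
In particular, $\|\sum_jc_j(M^j_t-h_j(t))\|_{(L)}\le Cy_i(t)$ for all constants with $|c_j|\le P_{ij}$.
\end{lem}

\begin{proof}
Let $Q\in\mathcal Q_\lambda$. By martingale representation and Girsanov's theorem, $W^j=B^j+\int v^j\,ds$, where $(B^j)$ is a $Q$-Brownian motion, and
\[
\lambda\ge\Ent(Q|\PP)=\Ent\big(Q|_{\mathcal F_0}\,\big|\,\PP|_{\mathcal F_0}\big)+\frac12\sum_j\E_Q\int_0^T(v^j_s)^2ds .
\]
Entropy relative to a product measure is at least the sum of the entropies of the marginals. So the quantities $\cE_j$ attached to the individual neurons satisfy $\sum_j\cE_j\le\lambda$. By the Cauchy--Schwarz inequality, for $\lambda\ge L$,
\begin{equation}\label{CS}
\sum_jP_{ij}\big(\sqrt{\cE_j}+[R^j]_{Q,t}\big)\le\sqrt\lambda\,y_i(t).
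\end{equation}
Now apply Lemma \ref{key} and \eqref{fromQ}.
\end{proof}

\subsection{Proof of (i) and (ii)}
Put $\iota=e^{-L/2}$ if $p=1$, and $\iota=0$ otherwise. The following lemma is proved in the next subsection.

\begin{lem}\label{rec}
There is $\ell>0$, depending only on $(T,\Lambda,\alpha,p,g)$, such that for all $i$ and $t\le T$,
\[
x_i(t)\le\tfrac14y_i(t)+Cy_i(t-\ell)+C\iota .
\]
\end{lem}

Let $x^*(t)=\max_ix_i(t)/(a_i+\iota)$, which is finite. Since $\delta\le a$ and $Pa\le2a$, we have $y_i(t)\le(a_i+\iota)(1+2x^*(t))$. Lemma \ref{rec} then gives
\[
x^*(t)\le\tfrac12x^*(t)+C\big(1+x^*(t-\ell)\big).
\]
After $\lfloor T/\ell\rfloor+1$ iterations we find $x^*(T)\le C$, and so $x_i(T)+y_i(T)\le C(a_i+\iota)$.

Since $\E_Q\|R^i\|_T\le C[R^i]_{Q,T}$, we deduce from \eqref{fromQ} and Lemma \ref{share} that the left side of (i) is at most $C\sqrt L\,(a_i+\iota)$. This proves (i), with the choice $L=2\log(6/a_i)$ if $p=1$. Claim (ii) follows from the last assertion of Lemma \ref{key}, together with \eqref{CS} and \eqref{fromQ}.\qed

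\subsection{Proof of Lemma \ref{rec}}
Fix $i$, $t$, $\lambda\ge L$, $Q\in\mathcal Q_\lambda$ and $\ell\in(0,1\wedge T)$. It suffices to prove that
\begin{equation}\label{goal}
[R^i]_{Q,t}\le CA,\qquad A=\sqrt\lambda\,\big(y_i(t-\ell)+\eta(\ell)y_i(t)+\iota\big),
\end{equation}
where $C$ does not depend on $\ell$ and $\eta(\ell)\to0$ as $\ell\to0$.

\medskip\noindent\textit{Case 1: $p=2$.}
We use the little Grothendieck theorem \cite[Section 5]{Pi}. It states that a bounded operator $\mathcal T$ from the space of bounded real Borel functions on a set into a Hilbert space satisfies
\[
\sum_n\|\mathcal T\psi^n\|^2\le\frac\pi2\|\mathcal T\|^2\,\sup\sum_n(\psi^n)^2 .
\]
For an interval $J\subset[0,t]$, consider the operator
\[
\mathcal T_J\psi=\sum_jP_{ij}\int_J\psi(j,s)\,d(M^j-h_j)(s)\in L^2(Q),
\]
acting on functions on $\{1,\dots,N\}\times J$. By Lemma \ref{share} and \eqref{toQ}, $\|\mathcal T_J\|\le C\sqrt\lambda\,y_i(\sup J)$.

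Let $(\varphi_n)$ be an orthonormal basis of $L^2(0,t)$, and put $\psi^n(j,s)=P_{ij}^{-1}\langle G_{ij}(\cdot-s),\varphi_n\rangle$, with $0/0=0$. Then
\[
\langle\dot R^i,\varphi_n\rangle=\mathcal T_{[0,t]}\psi^n,\qquad\sum_n\psi^n(j,s)^2\le\|g\|^2_{L^2(0,t-s)} .
\]
Split $[0,t]$ at $t-\ell$ and apply the theorem to each part. Parseval's identity gives \eqref{goal} with $\eta(\ell)=\|g\|_{L^2(0,\ell)}$.

\medskip\noindent\textit{Case 2: $1<p<2$.}
Put $m=6p/(p-1)$, $\eta(\ell)=\ell^{1/(4m)}$, $K_{ij}(r)=\int_0^rG_{ij}$ and $\bar D=\sum_jP_{ij}D^j$. Consider the continuous adapted process
\[
S_r=\sum_j\int K_{ij}(r-s)\,d(\tilde M^j-h_j)(s).
\]
Then $|R^i-S|\le g*\bar D$. For $r,r',s\in[0,t]$, H\"older's inequality gives
\[
|K_{ij}(r-s)-K_{ij}(r'-s)|\le CP_{ij}\big(|r-r'|\wedge(t-s)\big)^{6/m}\le CP_{ij}|r-r'|^{3/m}(t-s)^{3/m}.
\]
Split the integral at $t-\ell$, and use Lemma \ref{share} and \eqref{toQ}. This yields the first of the following bounds; the second follows in the same way from the bound on $\bar D$ in Lemma \ref{share}:
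\begin{equation}\label{mom}
\|S_r-S_{r'}\|_{L^{4m}(Q)}\le CA|r-r'|^{3/m},\qquad\int_0^t\E_Q\bar D_s^{4m}\,ds\le CA^{4m}.
\end{equation}

Define
\[
\Theta_s=\bar D_s^m+\int_0^s\frac{|S_s-S_r|^m}{(s-r)^3}\,dr .
\]
Apply H\"older's inequality to $g*\bar D$, and the Garsia--Rodemich--Rumsey inequality \cite{GRR} to $S$ on $[0,s]$. This gives $|R^i_s|\le C_0(\int_0^s\Theta_r\,dr)^{1/m}$. Since $z^{1/m}\le A+A^{1-m}z$ for $z\ge0$, the envelope
\[
\eps_s=C_0\Big(A+A^{1-m}\int_0^s\Theta_r\,dr\Big)
\]
dominates $|R^i|$ on $[0,t]$ almost surely. By \eqref{mom}, $\int_0^t\E_Q\Theta_s^4\,ds\le CA^{4m}$. Hence $\|\,|\eps|_t\|_{L^4(Q)}\le CA$, and \eqref{goal} follows.

\medskip\noindent\textit{Case 3: $p=1$.}
Put $\eta(\ell)=\|g\|_{L^1(0,\ell)}$. Define $I^\pm$ and $\bar I^\pm$ like $I^i$ and $\bar I^i$, using the positive and negative parts of the $G_{ij}$. All four are continuous and non-decreasing, and $\bar I^\pm\le C$.

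Choose a grid of at most $3e^L$ points of $[0,t]$, containing $0$ and $t$, such that $\bar I^++\bar I^-$ increases by at most $Ce^{-L}$ between consecutive points. By monotonicity, $\|I^\pm-\bar I^\pm\|_t$ exceeds the maximum over the grid by at most $Ce^{-L}$. At a grid point $r$, Lemma \ref{share} gives
\[
\|I^\pm_r-\bar I^\pm_r\|_{(L)}\le C\int_0^rg(r-s)y_i(s)\,ds\le CA/\sqrt\lambda .
\]
Taking a maximum over the grid costs at most a factor $(3e^L)^{1/L}\le3e$ in this norm. Thus $\|\,\|R^i\|_t\|_{(L)}\le C_0A/\sqrt\lambda$.

Take the constant envelope $\eps=e\sqrt2\,C_0A$. Markov's inequality in $L^{2\lambda}$ gives $\PP(\|R^i\|_t>\eps)\le e^{-2\lambda}$. Hence $Q(\|R^i\|_t>\eps)^{1/2}\le e^{-\lambda/2}\le\iota$. Together with \eqref{toQ}, this proves \eqref{goal}.\qed

\subsection{Proof of (iii)}
By (i), it is enough to consider a sequence of neurons, satisfying Assumptions \ref{ass} with fixed constants, along which $\|R\|_T\to0$ in probability. We must show that $d(U,\bar U)\to0$ in probability. We omit the index. Along the sequence, $f$ is tight in $\mathcal C([0,T])$, $1-U_0$ is tight in $(0,\infty)$, and $\bar M_T$ is tight.

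Let $\bar\tau_k$ be the spike times of $\bar U$. Write $\tau_k\approx\bar\tau_k$ if, for each $\eta>0$, with probability tending to $1$ these times are either both infinite, or both smaller than $T$ and within $\eta$ of each other. This holds for $k=0$. Suppose that it holds for $k$.

Let $V^k$ and $\bar V^k$ solve the equations of $U$ and $\bar U$ without reset, from times $\tau_k$ and $\bar\tau_k$. Before these times they are held at their initial value, which is $U_0$ if $k=0$ and $0$ otherwise. The processes $\bar V^k$ are tight in $\mathcal C([0,T])$. The usual stability estimate for Lipschitz equations gives $\|V^k-\bar V^k\|_T\to0$ in probability.

Let $\theta_\pm$ be the first time at which $\bar V^k\ge1\pm\eta$. With probability tending to $1$, both $\tau_{k+1}$ and $\bar\tau_{k+1}$ lie in $[\theta_-,\theta_+]$. By Lemma \ref{touch}, $\sup_{r\le T}\PP(\theta_-\le r\le\theta_+)\to0$ as $\eta\to0$, uniformly along the sequence. Using this at $r=T$, and also integrating it over $r$, we obtain $\tau_{k+1}\approx\bar\tau_{k+1}$.

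Since $\bar M_T$ is tight, the two neurons have the same number of spikes with probability tending to $1$. The piecewise linear time change $\phi$ that sends each finite $\bar\tau_k$ to $\tau_k$ tends uniformly to the identity. The properties of $V^k$ and $\bar V^k$ above then give $\|U\circ\phi-\bar U\|_T\to0$ in probability.\qed

\section{Proof of Theorem \ref{iff}: The condition on the weights}\label{s:iff}

\subsection{Sufficiency}
Since $0\le\delta_j\le1$, we have $((P^n\delta)_i)^2\le\sum_j(P^n)_{ij}\delta_j^2\le(P^n\delta)_i$. So (a) and (b) are equivalent. Clearly (c) implies (d).

Assume (b). Countably many bounded Lipschitz functions determine weak convergence, so it suffices to show that $\mu_i^N(F)\to\E F(\bar U)$ in probability for each such $F$. If $p=2$, this is Theorem \ref{rate}(ii). If $p<2$, then Theorem \ref{rate}(iii) and the independence of the $\bar U^j$ give
\[
\E|\mu_i^N(F)-\E F(\bar U)|\le C_F\Big(\delta_i+\sum_jP_{ij}\big(\omega(a_j)\wedge1\big)\Big).
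\]
This tends to $0$ because $\sum_jP_{ij}a_j\le2a_i\to0$. Thus (c) holds.

\subsection{Necessity}
Suppose that (b) fails. Then there are $n\ge0$ and $c>0$ such that $(P^n\delta)_i\ge2c$ along a subsequence, to which we restrict. Since $\delta_j^2\le\max_kP_{jk}$, the set
\[
\mathcal B=\{j:\max_kP_{jk}\ge c^2\}
\]
satisfies $\sum_{j\in\mathcal B}(P^n)_{ij}\ge c$.

If $n=0$, then $\mu^N_i$ has an atom of mass at least $c^2$. The measures with this property form a weakly closed set. This set does not contain the atomless measure $\Law(\bar U)$, so (d) fails.

Let $n\ge1$. We construct a model that amplifies the fluctuations felt in $\mathcal B$ and carries them to $i$. Take $b=0$, $\sigma=1$, $U_0=0$ and $\ell=T/(2n+1)$. Let $G_0$ be a smooth probability density supported in $[\ell,2\ell]$. For a large constant $\kappa$, put
\begin{equation}\label{model}
h(t)=\E\big\lfloor\max_{s\le t}W_s\big\rfloor,\qquad G=\kappa G_0,\qquad H=-G*h .
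\end{equation}
This model is of the type in (d). Its mean-field solution is given by $\bar U+\bar M=W$, and has mean spike count $h$. In the particle system,
\[
Z^j=U^j+M^j=W^j+G*\Big(\sum_kP_{jk}M^k-h\Big).
\]
In particular, $Z^j=W^j$ on $[0,\ell]$. Since $M^j\ge Z^j-1$ and spike counts are non-decreasing, for $t\le T-2\ell$ we have
\begin{equation}\label{amp}
M^j_{t+2\ell}\ge W^j_{t+2\ell}-1+\kappa\Big(\sum_kP_{jk}M^k_t-h(T)\Big).
\end{equation}

The event $\{M^k_\ell\ge(h(T)+1)/c^2\}$ has a probability $q>0$ that does not depend on $k$, $N$ or $\kappa$. For $j\in\mathcal B$, choose $k$ with $P_{jk}\ge c^2$. Using \eqref{amp} on this event and $M^j\ge0$ on its complement, we get $\E M^j_{3\ell}\ge\kappa q-1-\sqrt T$.

Put $m_l(t)=\sum_j(P^l)_{ij}\E M^j_t$, and fix $\kappa\ge h(T)+2$ so large that
\[
m_n(3\ell)\ge c(\kappa q-1-\sqrt T)\ge h(T)+1 .
\]
Taking expectations in \eqref{amp} gives
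\[
m_{l-1}(t+2\ell)\ge\kappa\big(m_l(t)-h(T)\big)-1 .
\]
After $n-1$ steps we obtain $m_1(T)\ge h(T)+1$.

On the other hand, the spike count at time $T$ is the number of jumps of size greater than $1/2$. This function on $\mathcal D([0,T])$ is continuous at almost every path of $\bar U$. Moreover, $\sup_{N,j}\|M^j_T\|_{L^2}<\infty$, by the argument for \eqref{inv} with $L^2$ norms in place of expectations. So the convergence of $\mu_i^N$ would imply $m_1(T)\to h(T)$. Hence (d) fails.\qed

\subsection{Proof of Proposition \ref{sharp}}
(i) Take the model \eqref{model} with $n=\kappa=1$, and let $F$ be the indicator that a spike has occurred by time $\ell$. The neurons are independent on $[0,\ell]$. So each of
\[
I^i_{2\ell}-\bar I^i_{2\ell},\qquad\sum_jP_{ij}(M^j_\ell-h(\ell)),\qquad\sum_jP_{ij}\big(F(U^j)-\E F(\bar U)\big)
\]
has the form $\sum_jP_{ij}X_j$. Here the $X_j$ are independent and centred, with a common non-degenerate law that does not depend on $N$ or $P$. The $L^2$ norm of such a sum is $\delta_i\|X_1\|_{L^2}$.

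(ii) Take $N=1$, $b=0$ and $\sigma=1$. Choose exponents with $1-1/p<\kappa<\gamma<1/2$ and $0<q<1-\kappa/\gamma$. Let $G(t)=t^{\kappa-1}$, which belongs to $L^p(0,T)$, and let $\PP(1-U_0\le x)=x^q$ for $x\in[0,1]$.

The mean spike count $\Psi(f)(t)=\E\lfloor\max_{s\le t}(U_0+W_s+f_s)\rfloor$ is non-decreasing in the input $f$. Put
\[
f_\pm(t)=\pm t^\gamma,\qquad h_\pm=\Psi(f_\pm),\qquad H=f_--G*h_- .
\]
Then $H$ is $\kappa$-H\"older, and $h_-$ is a fixed point of the monotone map $\Phi(h)=\Psi(H+G*h)$.

For $t\le1$ we have $h_+(t)\ge\frac12t^{q\gamma}$ and $h_-(t)\le\Psi(0)(t)\le Ct^{q/2}$. Since $\gamma<1/2$ and $\kappa+q\gamma<\gamma$, there is an interval $(0,t_0]$ on which $h_+>h_-$ and
\[
(H+G*h_+)(t)\ge-t^\gamma+ct^{\kappa+q\gamma}\ge t^\gamma .
\]
Therefore $h^0=h_+(\cdot\wedge t_0)$ satisfies $\Phi(h^0)\ge h^0$ on $[0,T]$. By \eqref{inv}, its iterates increase to a bounded limit $h^*$, and their inputs converge uniformly by Dini's theorem. By Lemma \ref{touch}, applied at each integer level, $h^*$ is a fixed point of $\Phi$. It differs from $h_-$ because $h^*\ge h^0$.\qed

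\section{Conclusion}\label{s:concl}

The population seen by a neuron has the mean-field law, in all homogeneous models, exactly when averaging takes place at every finite distance upstream of it. The error is controlled by $a_i$, also for inhomogeneous synapses and noisy dendrites.

Two questions remain. First, for kernels that are integrable but belong to no $L^p$ with $p>1$, our upper and lower bounds differ by the square root of a logarithm. We do not know whether this factor is needed. Second, for $p<2$ we obtain a rate for the inputs and the spike counts, but no explicit rate for general functions of the path.

\section{Appendix: Hitting time estimates}

Here $X$ solves \eqref{free} and $W$ is a Brownian motion. The input $f$ is extended as a constant after $T$.

\begin{lem}\label{interior}
Let $f=H+\bar I$ be deterministic, with $[H]_\alpha<\infty$ and $\bar I$ generated by an element of $\mathcal K$. Let $\varphi$ be Borel, with $|\varphi|\le1$ and $\varphi=0$ on $(T,\infty]$. Let $u(s,x)$ be the expected value of $\varphi$ at the hitting time of $1$ by $X$ started at $(s,x)$. Then $\hat u(s,y)=u(s,y+f_s)$ is locally Lipschitz in the region where $x=y+f_s<1-1/(2\Lambda)$. There, in the sense of distributions,
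\[
|\partial_s\hat u|+|\partial_y\hat u|+|\partial_y^2\hat u|\le C(1+|x|+[H]_\alpha)^C .
\]
\end{lem}

\begin{proof}
We use the following case of the interior Schauder estimate of Brandt \cite{Br} (see also \cite{Kn}), which needs no modulus of continuity in time. Let $V$ be a classical solution of
\[
\partial_sV+A_2\partial_y^2V+A_1\partial_yV=0\quad\text{in }[0,1)\times(-1,1),
\]
where $K^{-1}\le A_2\le K$, $|A_1|\le K$, and both coefficients are $K$-Lipschitz in $y$. Then $|\partial_sV|+|\partial_yV|+|\partial_y^2V|\le C_K\sup|V|$ on $[0,\frac12]\times[-\frac12,\frac12]$.

Suppose now that the coefficients are only continuous in time. Let $V$ be the expected value of a continuous function at the exit point of the associated space-time diffusion from the rectangle. When the coefficients are mollified, the exit laws converge, by ellipticity. So the bounds on the first differences of $V$, and on its second differences in $y$, remain valid. They are total variation bounds on linear combinations of exit laws. Hence they also hold for bounded Borel boundary data.

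Given $(s,y)$ in the region, choose $r\le1/(8\Lambda)$ such that $r(1+|x|)\le1$ and $f$ oscillates by at most $1/(8\Lambda)$ on $[s,s+r^2]$. We can do so with $r^{-1}\le C(1+|x|+[H]_\alpha)^C$. The diffusion $X-f$ leaves the rectangle $[s,s+r^2]\times[y-r,y+r]$ before $X$ hits $1$. By the strong Markov property, $\hat u$ is, in this rectangle, the expectation of its own value at the exit point. After parabolic rescaling, the coefficients of $X-f$ satisfy the hypotheses above with $K\le C$. This gives the bound $Cr^{-2}$.
\end{proof}

\begin{lem}\label{touch}
Let $f$ be continuous and $\mathcal F_0$-measurable. Let $X$ start at a stopping time $\tau$ from an $\mathcal F_\tau$-measurable point $x<1$. Then
\[
\sup_{r\le T}\PP\Big(\tau\le r,\ \big|\max_{[\tau,r]}X-1\big|\le\eta\Big)\longrightarrow0\qquad\text{as }\eta\to0 .
\]
The convergence is uniform over families with fixed $\Lambda$ in which $f$ is tight in $\mathcal C([0,T])$ and $1-x$ is tight in $(0,\infty)$.
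\end{lem}

\begin{proof}
Let $X^c$ solve the same equation with an additional constant drift $c>0$. The difference $X^c-X$ solves a linear equation with bounded coefficients. By variation of constants, $X^c_s-X_s\ge c(s-\tau)\Upsilon$, where $\Upsilon>0$ and $1/\Upsilon$ is tight. The time that $X$ needs to reach $(1+x)/2$ is bounded below in probability. Hence, for fixed $c$, with all events intersected with $\{\tau\le r\}$,
\begin{align*}
\PP\Big(\max_{[\tau,r]}X\ge1-\eta\Big)&\le\PP\Big(\max_{[\tau,r]}X^c>1+\eta\Big)+o(1)\\
&\le\PP\Big(\max_{[\tau,r]}X>1+\eta\Big)+Cc+o(1)
\end{align*}
as $\eta\to0$, uniformly in $r$ and over the family. The second inequality uses (E1) and Pinsker's inequality. Now let $c\to0$.
\end{proof}

\end{document}
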